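\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spe}{sp}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
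\newcommand{\cV}{\mathcal V}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title{Calabi--Yau pencils and the extension of birational automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth, non-uniruled hyperplane section of a projective manifold $X$ of dimension at least four. We prove that the birational self-maps of $D$ that extend to $X$ form a subgroup of finite index in $\Bir(D)$, and that all of them extend when $D$ is very general. We prove similar results for Calabi--Yau pairs with terminal boundary and for toric Calabi--Yau hypersurfaces. For K3 surfaces, where the question is Gizatullin's problem, we give an extension criterion valid in every Picard rank. We also solve the problem for Aut-general K3 surfaces of Picard rank two in all smooth Fano threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

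\subsection{Overview}

Gizatullin asked when an automorphism of a smooth quartic surface comes from a Cremona transformation. The problem makes sense for any prime divisor $D$ in a normal variety $X$. Let $\Bir(X,D)$ be the group of birational self-maps of $X$ that restrict to birational self-maps of $D$.

\medskip
\begin{center}
\emph{How large is the image of the restriction homomorphism $r\colon\Bir(X,D)\to\Bir(D)$?}
\end{center}
\medskip

The main case is that of a Calabi--Yau (CY) pair, where $D\in|-K_X|$ and $\Bir(D)$ is often infinite. The closest earlier results are the following.
\begin{enumerate}
\item Oguiso \cite{Og1,Og2} found smooth quartics with infinite automorphism group for which $r$ is trivial, and others for which it is surjective. Further negative examples are due to Paiva and Quedo \cite{PQ}.
\item Araujo, Corti and Massarenti \cite{ACM} approached the question through the volume preserving Sarkisov program of \cite{CK}. They proved that $\Bir(X,D)=\Aut(X,D)$ for terminal CY pairs with $X$ Fano of Picard rank one and $\Cl D$ generated by a divisor of $X$. They also proved that $r$ is split surjective for a very general quartic with one node.
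\item For Aut-general quartics of Picard rank two, Araujo, Paiva and Zikas \cite{APZ} showed that $r$ is either trivial or surjective, according to the discriminant. Artebani, Garbagnati and Paiva \cite{AGP} posed the problem for all Fano threefolds, and found the same alternative in three more families.
\item Cantat and Oguiso \cite{CO} computed $\Bir(D)$ for general anticanonical hypersurfaces of $(\PP^1)^n$. It is generated by involutions that extend to the ambient space.
\end{enumerate}
The parallel question for biregular extensions is studied in \cite{Qu}.

In these works, surjectivity is obtained by finding generators of $\Bir(D)$ and extending each by an explicit construction. For most varieties no generators are known. Here we extend birational maps without knowing anything about them.

The outcome is a Lefschetz theorem for birational automorphism groups. In dimension at least four, the image of $r$ has finite index for \emph{every} smooth non-uniruled hyperplane section of \emph{every} projective manifold (Theorem~B). For a very general section, $r$ is split surjective (Theorem~A). So the behaviour of Oguiso's negative examples is special to surfaces. For K3 surfaces the same method gives a sufficient condition in every Picard rank, and it explains the alternative in (3) without any classification (Theorem~C). We do not determine the image of $r$ for an arbitrary smooth quartic of Picard rank three or more.

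The method is to put $D$ in a pencil. A birational self-map of the generic member, defined over $\CC(t)$, is a birational self-map of $X$. We must therefore deform $g\in\Bir(D)$ along the pencil, and then show that the deformation is single valued. The first step is automatic when $D$ is very general. In general it holds up to finite index, by the minimal model program and Hodge theory. For the second step, we show that the deformation cannot branch at a member with canonical singularities, and use that $\Aff^1$ is simply connected.

Section~\ref{s:pencil} treats the branching, and Section~\ref{s:A} proves Theorem~A. Section~\ref{s:models} contains the two tools needed for the deformation. Theorems~B and~C are proved in Sections~\ref{s:B} and~\ref{s:C}.

\subsection{Pairs and their birational maps}

The ground field is $\CC$ unless we say otherwise. Our terminology is that of \cite{KM}. A \emph{CY pair} $(X,D)$ consists of a normal projective variety and an effective Weil divisor with $K_X+D\sim0$. If $X$ is terminal, $D$ is irreducible and the pair is canonical, then $\Bir(X,D)$ is the group of volume preserving birational self-maps \cite[Proposition~2.6]{ACM}.

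If $D$ is normal and $X$ is smooth at the codimension one points of $D$, there is a restriction map $\Cl X\to\Cl D$. We say that $r$ \emph{has a section over} a subgroup $\Gamma\subset\Bir(D)$ if there is a homomorphism $s\colon\Gamma\to\Bir(X,D)$ with $r\circ s=\mathrm{id}_\Gamma$.

For a K3 surface $D$, let $\Aut^\pm(D)$ be the group of automorphisms that preserve the holomorphic $2$-form up to sign. These are the automorphisms acting as $\pm1$ on the transcendental lattice, and they form a subgroup of finite index. The surface is \emph{Aut-general} if $\Aut^\pm(D)=\Aut(D)$. This always holds when $\rho(D)$ is odd.

\subsection{Main results}

\begin{thmA}\leavevmode
\begin{enumerate}[(1)]
\item Let $X$ be a smooth projective variety of dimension $n\ge3$, let $L$ be very ample, and let $D\in|L|$ be very general. Assume that $D$ is not uniruled and, if $n=3$, that $|K_X+L|\neq\emptyset$. Then $r\colon\Bir(X,D)\to\Bir(D)$ is surjective and has a section.
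\item Let $f$ be a very general Laurent polynomial on the torus $\TT=(\CC^\times)^n$, $n\geq4$, with a given reflexive Newton polytope. Then restriction is an isomorphism
\[
\{\varphi\in\Bir(\TT)\mid f\circ\varphi=f\}\ \longrightarrow\ \Bir(\{f=0\}).
\]
Every such $\varphi$ preserves the invariant volume form of $\TT$ up to a constant.
\end{enumerate}
\end{thmA}

\begin{rem}
Part (1) applies with $L=-K_X$ to every Fano manifold of dimension $n\ge3$ with very ample anticanonical class. If $X$ is rational, it embeds $\Bir(D)$ in the Cremona group $\Bir(\PP^n)$. Part (2) does the same for the Calabi--Yau hypersurfaces of Batyrev \cite{Ba}.
\end{rem}

\begin{thmB}
The image of $r\colon\Bir(X,D)\to\Bir(D)$ has finite index in each of the following cases.
\begin{enumerate}[(1)]
\item $X$ is smooth and projective of dimension $n\geq4$, and $D$ is any smooth very ample divisor that is not uniruled.
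\item $(X,D)$ is a CY pair, $X$ is smooth in codimension two, and
\begin{enumerate}[(i)]
\item $D$ is irreducible with terminal singularities, and $H^1(D,\OO_D)=0$;
\item there is $D_1\ne D$ in $|-K_X|$ such that $\Cl D\otimes\QQ$ is spanned by the image of $\Cl X$ and the components of $D_1|_D$.
\end{enumerate}
\end{enumerate}
\end{thmB}

\begin{rem}\leavevmode
\begin{enumerate}[(1)]
\item For a hypersurface $D\subset\PP^n$ of degree $n+1$, assumption (ii) asks that one other hypersurface of the same degree cut out enough divisors on $D$. This holds, for instance, for a general determinantal quintic threefold.
\item Oguiso's example \cite{Og1} shows that (1) fails for $n=3$, and that (ii) cannot be dropped.
\item Finite index cannot be improved to surjectivity. In $\PP^5$, let $Q$ be a general diagonal quadratic form and $R$ a general quadratic form. Set $X=\{\sum x_i^4+QR=0\}$ and $D=X\cap\{Q=0\}$. The involution $x_0\mapsto-x_0$ preserves $D$ but not $X$. By \cite[Theorem~A]{ACM} every element of $\Bir(X,D)$ is linear, so this involution of $D$ does not extend.
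\end{enumerate}
\end{rem}

\begin{thmC}
Let $X$ be a smooth projective threefold with $H^1(X,\OO_X)=0$. Let $D\in|-K_X|$ be a smooth K3 surface, and put $A=-K_X|_D$. For $B\in|A|$, let $N_B\subset H^2(D,\QQ)$ be spanned by the image of $\Pic X$ and the components of $B$.
\begin{enumerate}[(1)]
\item The map $r$ has a section over the group of automorphisms that act as $\pm1$ on $N_B^\perp$. In particular, if $N_B=\Pic D\otimes\QQ$ for some $B$, then $r$ has a section over $\Aut^\pm(D)$.
\item Suppose that $X$ is Fano and $\rho(D)=2$. If there is no $B$ with $N_B=\Pic D\otimes\QQ$, then $\Bir(X,D)=\Aut(X,D)$.
\end{enumerate}
\end{thmC}

\begin{rem}
When $\rho(X)=1$ and $\rho(D)=2$, the condition says that $A$ is a sum of two non-proportional effective classes. It can be read off the polarized Picard lattice. For $\PP^3$, the quadric, the cubic and the intersection of a quadric and a cubic, the answer was obtained by explicit analysis in \cite{APZ,AGP}.
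\end{rem}

Theorem~C also applies to singular quartics. The case of one node below is contained in \cite[Theorem~B]{ACM}.

\begin{cor}\label{c:quartic}
Let $D\subset\PP^3$ be a quartic with Du Val singularities of total Milnor number at most $8$, and with $\Cl D$ of rank one. Let $S$ be its minimal resolution. Then $\Bir(\PP^3,D)\to\Bir(D)=\Aut(S)$ has a section over $\Aut^\pm(S)$.
\end{cor}

\section{Birational maps in a pencil}\label{s:pencil}

Let $k$ be an algebraically closed field of characteristic zero, $K=k(t)$ and $G=\Gal(\overline K/K)$. Let $C\subset\Aff^1_k$ be open. Let $Y\to C$ be a projective morphism from a normal variety, with geometrically integral generic fibre $F$, and put $\overline F=F_{\overline K}$. The group $G$ acts on $\Bir(\overline F)$ with open stabilizers. Its fixed subgroup $\Bir(F)$ is the group of birational self-maps of $Y$ over $C$.

\begin{dfn}
A point $c\in C$ is \emph{good} if $K_Y$ is $\QQ$-Cartier near $Y_c$, and $Y_c$ is integral, has canonical singularities, and is not uniruled.
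\end{dfn}

The specialization map in the next lemma goes back to Matsusaka and Mumford \cite{MM}. For its construction and for part (1), compare \cite{CJS,Ta}. We include the short proof.

\begin{lem}\label{l:sp}
Let $c$ be good, and fix a place of $\overline K$ over $c$, with inertia group $I$. There is a homomorphism $\spe\colon\Bir(\overline F)\to\Bir(Y_c)$, equal to restriction on $\Bir(F)$, with the following properties.
\begin{enumerate}[(1)]
\item Its kernel is torsion free.
\item If $u\in\Bir(\overline F)$, $\sigma\in I$, and $\sigma(u)u^{-1}$ has finite order, then $\sigma(u)=u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be defined over a finite Galois extension of $K$. Let $C'\to C$ be the corresponding cover, $c'$ the point given by the place, and $Y'=Y\times_CC'$. The fibre over $c'$ is the normal Cartier divisor $Y_c$. Near it, $Y'$ is therefore normal, and it is klt by inversion of adjunction \cite[Theorem~5.50]{KM}.

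The fibres of a resolution of a klt variety are rationally chain connected \cite{HM}, so exceptional divisors over it are uniruled. Thus $Y_c$ is the only non-uniruled divisor over $Y'$ that lies over $c'$. Consequently $u$ preserves its valuation ring $R$. We define $\spe(u)$ by the action on the residue field.

An element of the kernel also fixes a uniformizer of $R$, namely a local parameter at $c'$. So it acts unipotently on each $R/\mathfrak m^j$. If it has finite order, it is the identity. This proves (1).

The group $I$ acts on $Y'$ and fixes $Y_c$ pointwise. Hence $\spe(\sigma(u))=\spe(u)$, and (2) follows from (1).
\end{proof}

The monodromy of Lefschetz pencils is a standard tool for showing that a general hypersurface has no automorphisms; see for instance \cite{LZ}. We use pencils to descend the automorphisms that do exist. Below, a \emph{minimal model} is projective, $\QQ$-factorial and terminal, with nef canonical class.

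\begin{pro}\label{p:descent}
Suppose that $C=\Aff^1_k$ and that all its points are good. Suppose that $F$ is birational over $K$ to a variety $F'$ such that
\begin{enumerate}[(i)]
\item $\overline{F'}$ is a minimal model and $\Aut^0(\overline{F'})$ is trivial;
\item $G$ acts trivially on $N^1(\overline{F'})$.
\end{enumerate}
Then $\Bir(F)=\Bir(F_\Omega)$ for every field extension $\Omega$ of $K$. If $k\subset\CC$ and $t_0\in\CC\setminus k$, then restriction $\Bir(F_{\CC(t)})\to\Bir(Y_{t_0})$ is defined and is an isomorphism.
\end{pro}

\begin{proof}
Birational self-maps of a minimal model are isomorphisms in codimension one, so they act on $N^1$. Those acting trivially preserve ampleness and are biregular. They form an algebraic group $\Lambda$ of finite type, which is finite by (i).

Let $u\in\Bir(\overline F)$. By (ii), $\sigma(u)u^{-1}\in\Lambda$ for all $\sigma\in G$. By Lemma~\ref{l:sp}, $u$ is fixed by every inertia group over $\Aff^1$. These groups generate $G$ topologically, because $\Aff^1$ is simply connected. Hence $u\in\Bir(F)$.

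A birational map over an extension of $\overline K$ spreads out to a family of birational maps of $\overline{F'}$ over an irreducible base. After shrinking the base, they all act in the same way on $N^1$. They then lie in one coset of $\Lambda$, so the family is constant. This proves the first claim.

Finally, $Y_{t_0}$ is the base change of $F$ along $K\to\CC$, $t\mapsto t_0$. It lies in no proper closed subset of $Y_\CC$ defined over $k$. So each element of $\Bir(F)=\Bir(F_{\CC(t)})$ restricts to $Y_{t_0}$, and its restriction is its base change. The second claim follows from the first.
\end{proof}

\section{Proof of Theorem~A}\label{s:A}

We first construct a minimal model of a hyperplane section from the ambient variety. Let $X$ be smooth and projective of dimension $n\geq3$, and $D\subset X$ a smooth very ample divisor. Since $D$ is $\QQ$-linearly equivalent to an ample klt boundary, \cite{BCHM} provides a terminating $(K_X+D)$-MMP $X\map X'$. The divisor $D$ is big, so it is not contracted. Let $D'$ be its transform.

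\begin{lem}\label{l:mmp}
The variety $D'$ has terminal singularities, and $X'\map X$ is an isomorphism near every codimension one point of $D'$. If $D$ is not uniruled, then one of the following holds.
\begin{enumerate}[(a)]
\item There is a birational map $X\map D\times\PP^1$ that takes $D$ birationally to $D\times\{\infty\}$.
\item There are a contraction $\psi\colon X'\to Z$ and an ample $\QQ$-divisor $A_Z$ with $K_{X'}+D'\sim_\QQ\psi^*A_Z$. Moreover, $X'$ is of Fano type over $Z$, and $\Aut^0(D')$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(X',D')$ is plt, so $D'$ is normal. On a common resolution, write
\[
p^*(K_X+D)=q^*(K_{X'}+D')+E .
\]
Apply the negativity lemma \cite[Lemma~3.39]{KM} to each step. It shows that $E$ is effective, and that its support contains every point over the locus where some step is not an isomorphism. Restricting to the transform of $D$, we get for every divisor $P$ over $D$
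\[
a(P,D',\mathrm{Diff}_{D'})\ \geq\ a(P,D)\ \geq\ 0 .
\]
The first inequality is strict unless $X\map X'$ is an isomorphism at the centre of $P$. If $P$ is a divisor on $D'$, the left side is at most $0$. So the different vanishes and the map is an isomorphism near $P$. If $P$ is exceptional over $D'$, one of the two inequalities is strict. So $D'$ is terminal.

Suppose that the MMP ends with a Mori fibre space $X'\to Z$. The big divisor $D'$ dominates $Z$, and $-K_{D'}$ is ample over $Z$. As $D'$ is not uniruled, $D'\to Z$ is generically finite. So the general fibre $\ell$ of $X'\to Z$ is $\PP^1$, and $0<D'\cdot\ell<2$. This gives (a).

Otherwise $K_{X'}+D'$ is nef, hence semiample, and it defines $\psi$. The divisor $D'$ is $\QQ$-linearly equivalent to a big klt boundary. So $X'$ is of Fano type over $Z$, and the fibres of $\psi$ are rationally chain connected \cite{HM}. The Albanese morphism of $X'$ therefore contracts them.

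Since $D'$ is not uniruled, $\Aut^0(D')$ is an abelian variety. It acts trivially on the canonical ring of $D'$, so $\psi$ contracts its orbits. By the Lefschetz theorem, $D'$ and $X'$ have the same Albanese variety. Thus $\Aut^0(D')$ acts trivially on the Albanese variety of $D'$. This action has finite kernel by the Nishi--Matsumura theorem \cite{Ma}, so $\Aut^0(D')$ is trivial.
\end{proof}

In case (a), $g\mapsto g\times\mathrm{id}$ is a section of $r$. In proving Theorems~A(1) and~B(1) we may therefore assume (b).

\begin{proof}[Proof of Theorem~A(1)]
Let $k_0\subset\CC$ be a countable algebraically closed field over which $X$, $L$ and a $(K_X+L)$-MMP are defined. We assume that $D$ lies in no proper closed subset of $|L|$ defined over $k_0$. Choose a $k_0$-point $D_\infty\in|L|$ such that a general line through it is a Lefschetz pencil. Then $\langle D,D_\infty\rangle$ is a Lefschetz pencil. Let $k$ be the algebraic closure of its field of definition over $k_0$. Comparing transcendence degrees shows that $D$ is not a $k$-point.

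Let $Y\to\Aff^1_k$ be the total space of the pencil with $D_\infty$ removed. Then $D=Y_{t_0}$ with $t_0\notin k$. We check the hypotheses of Proposition~\ref{p:descent}.

Each fibre is connected of dimension at least two and has at most one node. It is therefore integral, Gorenstein and canonical. By (b) we have $\kappa(D)\ge0$, so by semicontinuity each fibre has a nonzero pluricanonical form. Thus all points are good.

The map $\Pic X\otimes\QQ\to\Pic D\otimes\QQ$ is surjective. For $n\geq4$ this is the Lefschetz theorem. For $n=3$, the adjunction sequence gives
\[
h^{2,0}(D)-h^{2,0}(X)=h^0(K_X+L)-h^0(K_X).
\]
This is positive, as $K_X+L$ is effective and $L$ is very ample. So the vanishing cohomology has a nonzero $(2,0)$-part, and the Noether--Lefschetz theorem \cite[\S3.3]{Vo} gives the claim.

By Lemma~\ref{l:mmp}, $\Cl D'\otimes\QQ$ is then spanned by restrictions from the $\QQ$-factorial variety $X'$. Hence $D'$ is a minimal model, and $N^1(D')$ is spanned by classes of divisors on $X'$ defined over $k$. So the transform $F'$ of $F$ on $X'_K$ satisfies (i) and (ii). The inverse of the isomorphism in Proposition~\ref{p:descent} is the required section.
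\end{proof}

\begin{proof}[Proof of Theorem~A(2)]
Let $P$ be a projective crepant $\QQ$-factorial terminal toric model of the toric variety of the polytope \cite{Ba}. Laurent polynomials supported on the polytope are the sections of the globally generated line bundle $-K_P$. The constant $1$ vanishes exactly on the toric boundary.

We take the coefficients of $f$ algebraically independent over $\QQ$. Write $f=f_0-t_0$, where $f_0$ has no constant term. Let $k$ be the algebraic closure of the field generated by the coefficients of $f_0$, and set
\[
Y=\{f_0=t\}\subset P\times\Aff^1_k .
\]

The intersection of $Y_c$ with the boundary is independent of $c$. By Bertini's theorem, every $Y_c$ meets every boundary orbit transversally. Along the boundary it therefore has terminal quotient singularities.

Next consider the pairs $(h,x)$, where $h$ is supported on the polytope, $x\in\TT$ and $dh(x)=0$. They form a vector bundle over $\TT$, whose total space has the dimension of the space of all $h$. By generic smoothness, the critical points of $f_0$ are nondegenerate. So $Y_c\cap\TT$ has at most nodes.

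Each $Y_c$ is connected, with trivial canonical class and $H^1(\OO_{Y_c})=0$, by the vanishing of $H^1(\OO_P)$, $H^1(K_P)$ and $H^2(K_P)$. It follows that all points are good, and that $F'=F$ satisfies (i) of Proposition~\ref{p:descent}.

Put $U=\overline F\cap\TT$, identifying $\overline K$ with a subfield of $\CC$. For a nondegenerate hypersurface in a torus, restriction from $\TT$ is an isomorphism on $H^i(-,\QQ)$ for $i<n-1$ \cite{DK}. As $n\geq4$, the group $H^2(U,\QQ)$ is pure of weight $4$. Every divisor class on a smooth compactification of $U$ thus restricts to zero on $U$, and so is a rational combination of boundary divisors. Hence $N^1(\overline F)$ is spanned by the components of $\overline F\setminus U$. These are defined over $k$, which gives (ii). Proposition~\ref{p:descent} now yields the isomorphism.

The invariant volume form is $df\wedge\omega$, where $\omega$ generates $H^0(F,K_F)$. A birational self-map of $F$ multiplies $\omega$ by a root of unity, because pluricanonical representations of projective varieties have finite image \cite[Theorem~14.10]{Ue}. This proves the last assertion.
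\end{proof}

\section{Polarized models}\label{s:models}

A birational self-map of a special member need not deform along the pencil. We show here that it always turns the pencil into another polarized family with the same special fibre. We then prove the finiteness statement that limits the number of such families.

\subsection{Changing the polarization}

Let $\kappa$ be a finitely generated extension of $\CC$. The results of \cite{BCHM} hold over $\kappa$, by spreading out. Let $C\subset\Aff^1_\kappa$ be a neighbourhood of $0$, and $Y\to C$ a projective morphism with generic fibre $F$. Assume that
\begin{itemize}
\item $Y$ is $\QQ$-factorial with canonical singularities, and $K_Y\sim_\QQ0$;
\item the fibre $D$ over $0$ is geometrically integral and terminal;
\item $\Cl Y\otimes\QQ\to\Cl D\otimes\QQ$ is surjective.
\end{itemize}
Then $(Y,D)$ is plt, $D$ is $\QQ$-factorial, and every $g\in\Bir(D)$ is an isomorphism in codimension one. The next proof restricts an MMP to a fibre, in the manner of \cite{dFH}.

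\begin{lem}\label{l:model}
Let $g\in\Bir(D)$, let $H$ be very ample on $D$, and let $M$ be a Weil divisor on $Y$ with $M|_D\sim g^*H$. After shrinking $C$, there is a crepant birational contraction $Y\map Y_g$ over $C$ such that
\begin{enumerate}[(1)]
\item the central fibre of $Y_g$ is $D$, and the induced map of central fibres is $g$;
\item the transform $M_g$ of $M$ is Cartier and very ample over $C$, and restricts to $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a relatively ample divisor $A$ on $Y$. For $s\geq0$, the class $L_s=g^*H+sA|_D$ lies in the interior of the movable cone of $D$.

Let $s\geq0$ be a rational number such that $M+sA$ is big over $C$. Choose an effective $\Delta\sim_\QQ M+sA$. For small $\epsilon>0$, run a $(K_Y+\epsilon\Delta)$-MMP over $C$ with scaling of $A$. We claim that on each model $Y_i$ the central fibre $D_i$ is normal, that $D\map D_i$ is an isomorphism in codimension one, and that $Y\map Y_i$ is an isomorphism near the codimension one points of $D$.

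Assume this for $i$. The next contraction is trivial on the transform of $M+s_iA$, for some $s_i\geq s$. On the $\QQ$-factorial variety $D_i$, this class restricts to the transform of $L_{s_i}$. That is the sum of an ample class and a movable class, so it is positive on a curve through a general point of any divisor of $D_i$. Hence the exceptional locus meets $D_i$ in codimension at least two.

The step extracts no divisor, so $D_{i+1}$ is integral. It is crepant for $(Y_i,D_i)$, so $(Y_{i+1},D_{i+1})$ is plt and $D_{i+1}$ is normal. By adjunction, $D\map D_{i+1}$ is crepant. Since $D$ is terminal, this map extracts no divisor. The claim follows.

On the last model $Y'$, the transform of $M+sA$ is nef over $C$. Its top self-intersection is the same on the generic fibre and on the central fibre $D'$. Therefore
\[
\vol\big((M+sA)|_F\big)=\vol(L_s)\ \geq\ \vol(H)>0 .
\]
Let $s$ decrease to the infimum of the values $s\geq0$ for which $M+sA$ is big over $C$. By continuity of the volume, the limit is still big. So the infimum is $0$, and $M$ is big over $C$.

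Now take $s=0$. The transform of $M$ on $Y'$ is semiample over $C$; let $Y'\to Y_g$ be its ample model. Since $D'\sim0$, Kawamata--Viehweg vanishing shows that sections of divisible multiples of $M$ lift from $D'$ to $Y'$. The central fibre of $Y_g$ is thus $\Proj\bigoplus_m H^0(D,mg^*H)$. This proves (1).

The divisor $M_g$ is $\QQ$-Cartier and restricts to $H$ in codimension one. As $Y_g$ is klt, the sheaf $\OO_{Y_g}(M_g)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}. Its restriction to the Cartier divisor $D$ is then $S_2$, and so equals $\OO_D(H)$. Hence $M_g$ is Cartier near $D$. Finally $H^1(D,H)=0$, so $M_g$ is very ample over a neighbourhood of $0$.
\end{proof}

\subsection{Finiteness}

For smooth Calabi--Yau threefolds, a statement of the following kind was proved by Szendr\H{o}i \cite{Sz} using the period map. We need singular varieties of any dimension, and use the theorem of Cattani, Deligne and Kaplan \cite{CDK}. It says that, for a polarized variation of Hodge structure of weight zero on a smooth variety $S$, the integral Hodge classes of bounded norm form an algebraic variety that is finite over $S$.

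\begin{lem}\label{l:finite}
Let $V$ be a complex projective variety with canonical singularities, $K_V\sim_\QQ0$ and $H^1(V,\OO_V)=0$. Consider the pairs $(V',H')$ in which $V'$ is birational to $V$, has canonical singularities and $K_{V'}\sim_\QQ0$, and $H'$ is very ample with a given Hilbert polynomial. There are finitely many such pairs up to isomorphism.
\end{lem}

\begin{proof}
By vanishing, $h^0(H')$ is fixed. So the pairs correspond to orbits of the projective linear group in a Hilbert scheme. Let $\Sigma$ be any union of these orbits. By Noetherian induction, it suffices to show that each component of $\overline\Sigma$ contains a dense orbit.

Let $S$ be a smooth dense open subset of such a component, with universal family $\cV\to S$. Put $d=\dim V$. Let $m$ be the order of $K_V$, which is the same for all $V'$. We shrink $S$ so that the fibres are linearly normal with canonical singularities, and $mK_{\cV/S}\sim0$. Let $\widetilde\cV\to\cV$ be the associated $\mu_m$-cover, and $W\to\widetilde\cV$ an equivariant resolution. We may assume that $W$ is smooth over $S$. For $s\in\Sigma\cap S$, the fibres $W_s$ are all birational to one another and have $h^{d,0}=1$.

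For such a fibre, let $T\subset H^d(W_s,\ZZ)/\text{torsion}$ be the smallest saturated Hodge substructure whose complexification contains $H^{d,0}$. It lies in the primitive cohomology. Together with its cup product it is a birational invariant, since pullback by a birational morphism is a split isometric embedding of Hodge structures.

For each $s\in\Sigma\cap S$ we thus have an isometric morphism from one fixed Hodge structure $T$ to $H^d_{\rm prim}(W_s,\ZZ)$. These are Hodge classes of fixed norm in $\Hom(T,H^d_{\rm prim})$. By \cite{CDK} they lie on finitely many irreducible varieties that are finite over $S$. One of these, $S'$, surjects onto $S$. Over $S'$ we have a flat embedding of $T$, so the line $H^{d,0}$ has a flat generator $\omega$.

Pull the families back to any smooth curve mapping to $S'$, and let $t$ be a local coordinate on it. By the invariant cycle theorem \cite[4.1.1]{De}, $\omega$ is the restriction of a holomorphic $d$-form $\Omega$ on the total space $W$. We may take $\Omega$ to be an eigenvector of $\mu_m$. Where $\widetilde\cV$ is smooth over the curve, $dt\wedge\Omega$ has no zeros. There the equation
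\[
\iota_\xi(dt\wedge\Omega)=\Omega
\]
defines a $\mu_m$-invariant vector field $\xi$ with $dt(\xi)=1$. It descends to $\cV$ outside codimension two, and extends to all of $\cV$ by normality.

The flow of $\xi$ identifies nearby fibres. It preserves the first Chern class of the polarization, and hence the polarization itself, because $H^1(\OO)=0$. So all fibres over $S$ are isomorphic as polarized varieties, and $S$ lies in one orbit.
\end{proof}

\section{Proof of Theorem~B}\label{s:B}

Part (2) is the case $\kappa=\CC$ of the next proposition. For part (1) we apply it to the generic fibre of the map $\psi$ of Lemma~\ref{l:mmp}.

\begin{pro}\label{p:index}
Let $\kappa$ be a finitely generated extension of $\CC$. Let $X$ be a normal projective variety over $\kappa$, and $D\subset X$ a geometrically integral divisor with $K_X+D\sim_\QQ0$. Assume that
\begin{enumerate}[(i)]
\item $D$ is terminal, $H^1(D,\OO_D)=0$, and $X$ is smooth at the codimension one points of $D$;
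\item there is an effective divisor $D_1\sim D$, $D_1\ne D$, such that $\Cl D\otimes\QQ$ is spanned by the image of $\Cl X$ and the components of $D_1|_D$.
\end{enumerate}
Then the image of $r$ has finite index in $\Bir(D)$. Here all maps and divisors are defined over $\kappa$.
\end{pro}

\begin{proof}
\textsc{Step 1: the pencil.} Let $s_0,s_1$ be equations of $D,D_1$. Let $Y\to\Aff^1_\kappa$ be the normalized graph of $s_0/s_1$. Over the smooth locus of $X$, the graph is the hypersurface $s_0=ts_1$, and it is smooth along the smooth locus of $D$. By properness, over a neighbourhood $C$ of $0$ it is such a smooth hypersurface outside codimension two. Adjunction then gives $K_Y\sim_\QQ0$ over $C$.

The central fibre is reduced and irreducible, and is finite and birational over the normal variety $D$. So it equals $D$. Canonical singularities deform \cite{Ka}: after shrinking $C$, both $Y$ and its fibres are canonical.

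For each component $B$ of $D_1|_D$, the divisor $B\times C$ on the graph restricts to $B$. By (ii), $\Cl Y\otimes\QQ\to\Cl D\otimes\QQ$ is surjective.

Replace $Y$ by a small $\QQ$-factorialization. Since $(Y,D)$ is plt, the new central fibre is normal. It is crepant over the terminal variety $D$, so it is a small modification, and we still call it $D$. We are now in the setting of Lemma~\ref{l:model}. Shrink $C$ so that all its geometric points are good, and fix this $C$. It suffices to show that $\spe(\Bir(F))$ has finite index in $\Bir(D)$, where $\spe$ is specialization at $0$.

\smallskip
\textsc{Step 2: finitely many geometric models.} The group $\Cl D$ is finitely generated, because $D$ has rational singularities and $H^1(\OO_D)=0$. So the cokernel of $\Cl Y\to\Cl D$ is finite. Choose a very ample $H$ on $D$ that is divisible by its order. Then, for every $g\in\Bir(D)$, the class $g^*H$ is restricted from $Y$.

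Lemma~\ref{l:model} gives a polarized family $(Y_g,M_g)$ near $0$. Its generic fibre $F_g$ is birational to $F$ over $K=\kappa(t)$, and its Hilbert polynomial is that of $(D,H)$. We have $H^1(\OO_F)=0$ by semicontinuity, and $\overline K\cong\CC$ as an abstract field. By Lemma~\ref{l:finite}, the pairs $(\overline F_g,M_g)$ fall into finitely many isomorphism classes.

Fix one class and an element $h\in\Bir(D)$ belonging to it. For each $g$ in the class, choose a polarized isomorphism $u_g\colon\overline F_g\to\overline F_h$, and view it as an element of $\Bir(\overline F)$. After a finite base change, $u_g$ is a birational map from $Y_g$ to $Y_h$. By the proof of Lemma~\ref{l:sp}, it takes central fibre to central fibre, so it is an isomorphism in codimension one there. It matches the relatively ample divisors, so it is an isomorphism there. Consequently
\[
\spe(u_g)=h^{-1}a_g\,g\qquad\text{for some }a_g\in\Aut(D_{\overline\kappa},H).
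\]
The groups $\Aut(D_{\overline\kappa},H)$ and $\Lambda=\Aut(\overline F_h,M_h)$ are finite, being linear algebraic groups acting faithfully on non-uniruled varieties.

\smallskip
\textsc{Step 3: descent.} Put $G=\Gal(\overline K/\overline\kappa(t))$. For $\sigma\in G$ we have
\[
c_g(\sigma):=\sigma(u_g)u_g^{-1}\in\Lambda .
\]
By Lemma~\ref{l:sp}(2), applied to $Y$, the map $u_g$ is fixed by all inertia groups over $C$. The geometric fundamental group of $C$ is topologically finitely generated. So these inertia groups, together with finitely many elements $\sigma_1,\dots,\sigma_l$, generate $G$ topologically.

The tuple $\big(a_g,c_g(\sigma_1),\dots,c_g(\sigma_l)\big)$ takes finitely many values. Suppose that $g$ and $g'$ give the same value, and put $u=u_{g'}^{-1}u_g$. Then $u$ is fixed by $G$, and $\spe(u)=g'^{-1}g$.

Let $\tau\in\Gal(\overline\kappa/\kappa)$. The map $u^{-1}\tau(u)$ is a polarized automorphism of $\overline F_g$, so it has finite order. It specializes to the identity, because $g'^{-1}g$ is defined over $\kappa$. By Lemma~\ref{l:sp}(1) it is trivial. Thus $u\in\Bir(F)$.

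We have divided $\Bir(D)$ into finitely many subsets, each contained in one coset of $\spe(\Bir(F))$.
\end{proof}

\begin{proof}[Proof of Theorem~B(1)]
We are in case (b) of Lemma~\ref{l:mmp}, so $K_{D'}\sim_\QQ\psi^*A_Z|_{D'}$. If $\dim Z\geq n-1$, then $\psi$ is generically finite on the big divisor $D'$. Then $D$ is of general type and $\Bir(D)$ is finite.

Assume that $m=n-\dim Z\geq2$. Put $\kappa=\CC(Z)$, and let $(X_\eta,D_\eta)$ be the generic fibre of $(X',D')$. The variety $X_\eta$ is of Fano type and $K_{X_\eta}+D_\eta\sim_\QQ0$. Kawamata--Viehweg vanishing and Serre duality give
\[
H^1(X_\eta,\OO)=0,\qquad H^i(X_\eta,\OO(-D_\eta))=0\quad\text{for }i<m .
\]
Hence $D_\eta$ is geometrically integral, and $H^1(\OO_{D_\eta})=0$ if $m\geq3$.

In particular, $D'\to Z$ is the Iitaka fibration of $D$. The group $\Bir(D)$ acts on $Z$ through a finite group \cite[Theorem~14.10]{Ue}, so $\Bir(D_\eta)$ has finite index in it. It is therefore enough to treat the pair $(X_\eta,D_\eta)$ over $\kappa$.

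Since $n\geq4$, we have $\Pic X=\Pic D$. By Lemma~\ref{l:mmp}, $X_\eta$ is smooth at the codimension one points of $D_\eta$, and $\Cl X_\eta\to\Cl D_\eta$ is surjective. Any other member of $|D|$ supplies a divisor $D_1$. If $m\geq3$, Proposition~\ref{p:index} applies.

If $m=2$, then $D_\eta$ is a smooth curve of genus one. Let $J$ be its Jacobian. The group of translations $J(\kappa)$ has finite index in $\Bir(D_\eta)$. If $e$ is the degree of a closed point of $D_\eta$, then
\[
eJ(\kappa)\subset\Pic^0(D_\eta)\subset J(\kappa).
\]
The group $\Pic D_\eta$ is finitely generated, being a quotient of $\Cl X_\eta$. It follows that $J(\kappa)$ is finitely generated and that $\Pic^0(D_\eta)$ has finite index in it.

A class in $\Pic^0(D_\eta)$ is the restriction of a divisor $M$ on $X_\eta$. Near $D_\eta$, the pencil $\langle D_\eta,D_1\rangle$ is a smooth family of genus one curves, on which $M$ has degree zero. Translation by $M$ in this family is the required extension.
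\end{proof}

\section{Proof of Theorem~C}\label{s:C}

For K3 surfaces, the Torelli theorem tells us exactly which automorphisms deform, and no condition on the singular members is needed.

\begin{proof}[Proof of Theorem~C(1)]
As $H^1(X,\OO_X)=0$, there is $D_1\in|-K_X|$ with $D_1|_D=B$. Let $\pi\colon Y\to C$ be the total space of the pencil $\langle D,D_1\rangle$, restricted to a neighbourhood $C$ of the point $0$ corresponding to $D$. We take $C$ small enough that $\pi$ is a smooth family of K3 surfaces.

As in Step~1 above, $N_B$ is spanned by restrictions of divisors on $Y$. It contains an ample class, so $H^2(D,\QQ)=N_B\oplus N_B^\perp$. The monodromy is trivial on $N_B$ and preserves $N_B^\perp$. On every fibre, $N_B$ is of type $(1,1)$.

Let $g$ act as $\pm1$ on $N_B^\perp$. Then $g^*$ preserves $N_B$ and commutes with the monodromy. So it extends to an automorphism $\gamma$ of $R^2\pi_*\ZZ$, which is a Hodge isometry on every fibre.

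Choose a sufficiently divisible relatively ample line bundle $H$ on $Y$. Then $g^*(H|_D)$ is the restriction of a line bundle $H'$ on $Y$. After shrinking $C$, this is relatively ample too. By the Torelli theorem, each $\gamma_t$ is induced by a unique automorphism $g_t$ of $Y_t$, and $g_0=g$.

The scheme of polarized isomorphisms $(Y_t,H'_t)\to(Y_t,H_t)$ is finite over $C$ \cite{MM}. The induced map on cohomology is locally constant on it. So the $g_t$ form a union of connected components that maps bijectively to $C$. With its reduced structure, this is a section. It defines an automorphism of $Y$ over $C$, hence an element of $\Bir(X,D)$ restricting to $g$. By uniqueness of the $g_t$, the construction respects composition.

If $N_B=\Pic D\otimes\QQ$, then $N_B^\perp$ is the transcendental part, and the group in question is $\Aut^\pm(D)$.
\end{proof}

For the converse we use the Sarkisov program, following \cite{ACM,APZ,AGP}. By part (1), only the first link has to be examined.

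\begin{proof}[Proof of Theorem~C(2)]
The ample class $A$ is effective, and $\Pic X$ embeds in $\Pic D$. So we may assume that $\rho(X)=1$. Suppose that some element of $\Bir(X,D)$ is not biregular. We construct $B$ with $\dim N_B=2$.

By \cite[Theorem~1.1]{CK}, the map is a composition of volume preserving Sarkisov links. By \cite[Propositions~3.1 and~3.3]{ACM}, the first link starts with a divisorial contraction $W\to X$ whose centre is an irreducible curve $\Gamma\subset D$. Moreover, $\Gamma$ is not cut out on $D$ by a divisor of $X$. The cokernel of $\Pic X\to\Pic D$ is torsion free, and every line bundle on $X$ has $H^1=0$. Hence $\Gamma$ is not proportional to $A$. It remains to show that $M=A-\Gamma$ is effective.

The curve $\Gamma$ is a local complete intersection, so the powers of its ideal agree with the symbolic powers. Thus $W$ is the blow-up of $\Gamma$. The transform $D_W\in|-K_W|$ is isomorphic to $D$, the variety $W$ is smooth along it, and $-K_W|_{D_W}=M$.

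If $-K_W$ is nef, then $M$ is nef, and it is effective by Riemann--Roch.

Otherwise the link continues with an antiflip. Its exceptional curves lie in $D_W$ and span a negative definite lattice. As $\rho(D)=2$, there is a single one, a $(-2)$-curve $e$. By \cite[Lemma~4.4]{ACM}, such an antiflip has terminal singularities only if $K_W\cdot e=1$. So $M\cdot e=-1$.

The contractions at both ends of the link are $K$-negative. So $-K_W$ lies in the interior of the movable cone of $W$. Some member of some $|-mK_W|$ therefore does not contain $D_W$, and $mM$ is effective. The negative part of the Zariski decomposition of $M$ is negative definite, so it is supported on $e$. Thus
\[
M=P+\tfrac12e,\qquad P\text{ nef},\quad P\cdot e=0,
\]
and $M^2=P^2-\frac12\geq-\frac12$. As $M^2$ is an integer, $M^2\geq0$, and again $M$ is effective by Riemann--Roch. We take $B=\Gamma+B'$ with $B'\in|M|$.
\end{proof}

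\begin{proof}[Proof of Corollary~\ref{c:quartic}]
Blow up singular points of the surface until it becomes smooth. We get a smooth threefold $X\to\PP^3$ with $S\in|-K_X|$. Each exceptional plane meets the transform of the surface in a conic. Let $p$ be the number of blow-ups, and $q$ the number of these conics that consist of two distinct lines. The total Milnor number is $\mu=p+q$.

Each blow-up imposes at most four conditions on the anticanonical system. Hence $A=-K_X|_S$ satisfies $h^0(S,A)\geq34-4p$.

Choose one line from each of the $q$ pairs, and let $e_1,\dots,e_q\subset S$ be their transforms. Such a line has anticanonical degree $2$ when it appears, and later blow-ups can only lower this. So $h^0(e_i,A|_{e_i})\leq3$, and
\[
h^0\Big(S,A-\sum e_i\Big)\ \geq\ 34-4p-3q\ \geq\ 34-4\mu\ >\ 0 .
\]
Let $B\in|A|$ contain all the $e_i$. By descending induction on the blow-ups, $N_B$ contains every exceptional curve of $S\to D$. It also contains the hyperplane class. Since $\Cl D$ has rank one, $N_B=\Pic S\otimes\QQ$, and Theorem~C(1) applies.
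\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[ACM]{ACM} C.~Araujo, A.~Corti and A.~Massarenti, \emph{Birational geometry of Calabi--Yau pairs and $3$-dimensional Cremona transformations}, arXiv preprint, 2023.

\bibitem[AGP]{AGP} M.~Artebani, A.~Garbagnati and D.~Paiva, \emph{Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.

\bibitem[APZ]{APZ} C.~Araujo, D.~Paiva and S.~Zikas, \emph{On Gizatullin's problem for quartic surfaces of Picard rank $2$}, arXiv:2410.08415.

\bibitem[Ba]{Ba} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995).

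\bibitem[CJS]{CJS} N.~Chen, L.~Ji and D.~Stapleton, \emph{Fano hypersurfaces with no finite order birational automorphisms}, arXiv:2208.07396.

\bibitem[CK]{CK} A.~Corti and A.-S.~Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. \textbf{3} (2016).

\bibitem[CO]{CO} S.~Cantat and K.~Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. \textbf{137} (2015).

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[dFH]{dFH} T.~de~Fernex and C.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011).

\bibitem[DK]{DK} V.~Danilov and A.~Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR-Izv. \textbf{29} (1987).

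\bibitem[HM]{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LZ]{LZ} R.~Lyu and D.~Zhang, \emph{Generic triviality of automorphism groups of complete intersections}, arXiv:2404.11037.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. \textbf{34} (1963).

\bibitem[MM]{MM} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

\bibitem[Og1]{Og1} K.~Oguiso, \emph{Quartic K3 surfaces and Cremona transformations}, arXiv:1110.4726.

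\bibitem[Og2]{Og2} K.~Oguiso, \emph{Smooth quartic K3 surfaces and Cremona transformations, II}, arXiv:1206.5049.

\bibitem[PQ]{PQ} D.~Paiva and A.~Quedo, \emph{Automorphisms of quartic surfaces and Cremona transformations}, arXiv:2302.09014.

\bibitem[Qu]{Qu} A.~Quedo, \emph{Automorphisms of hypersurfaces in polarized varieties}, arXiv:2610.00709.

\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Some finiteness results for Calabi--Yau threefolds}, arXiv:alg-geom/9708011.

\bibitem[Ta]{Ta} T.~Takamatsu, \emph{On the Shafarevich conjecture for irreducible symplectic varieties}, arXiv:2201.00482.

\bibitem[Ue]{Ue} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
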